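\documentclass{lmcs}
\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\eps}{\varepsilon}
\newcommand{\uv}{\mathfrak{u}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\ans}{\mathrm{Ans}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\fc}{\textsf{FC}}
\newcommand{\fcd}{\textsf{FC-Datalog}}
\newcommand{\olla}{\textsf{OLLA}}
\newcommand{\dolla}{\textsf{DOLLA}}
\newcommand{\dollap}{\textsf{DOLLA+}}
\newcommand{\LS}{\mathsf{LOGSPACE}}
\newcommand{\NLS}{\mathsf{NLOGSPACE}}
\newcommand{\PS}{\mathsf{PSPACE}}

\begin{document}

\title[FC-Datalog and Logarithmic Space]{A Direct Proof that Fragments of FC-Datalog Capture Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
\fcd{} is a recursive query language over the factors of a word. Bell, Day and Freydenberger showed that its linear fragment captures $\NLS$, and that a range of deterministic fragments capture $\LS$. Their proof rests on the characterization of these classes by multi-head automata.

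We prove the same result directly from Turing machines, with four rule schemes and one invariant. Each half of the work tape is stored as a pair of numbers $(A,B)$ that stands for $gA+B$, where $g$ is the number of tape symbols. Two schemes rebalance these pairs without changing what they stand for, and the other two execute a transition. The same construction also yields the $\PS$-hardness of combined and expression complexity, which previously took two further simulations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
Rule-based information extraction treats a text as a database. Adding recursion to the rules makes them expressive but costly, and so one would like to know exactly what remains expressible when recursion is restricted. For the language \fcd{}, this was answered by Bell, Day and Freydenberger~\cite{BDF}. Here we give a simpler proof of their main result. We first recall that result and the classical material on which its proof depends.

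\subsection*{FC-Datalog.}
The logic \fc{} of Freydenberger and Peterfreund~\cite{FP} has word equations as atoms, and its variables range over the factors of an input word. The same paper introduced \fcd{} and showed that it captures $\mathsf{P}$. By~\cite{BDF}, \emph{linear} programs capture $\NLS$, and \emph{deterministic linear} programs capture $\LS$. The latter remains true for \dolla{} programs, whose equations handle one letter at a time, and for the more convenient \dollap{} programs.

\subsection*{Automata and Counters.}
The upper bounds follow from top-down evaluation. The difficulty lies in the converse: a program can only store factors of its input, and the content of a work tape is usually not such a factor. In~\cite{BDF}, this difficulty is passed on to the theorem that two-way multi-head automata characterize logarithmic space (see~\cite{Hartmanis,Kozen}). The automata are then translated into rules, with a prefix for each head and a lookahead equation for the letter that it scans.

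The usual proof of that theorem is itself a chain of simulations. The two halves of a tape are read as numbers, an idea due to Minsky~\cite{Minsky} (see~\cite{FMR} for space bounds). Multiplication and division are programmed as subroutines on counters, and the counters are represented by head positions.

\subsection*{Other Related Models.}
On ordered structures, the logarithmic space classes are captured by transitive closure logics~\cite{Immerman}, and $\NLS$ by linear Datalog with negated input relations (see e.g.~\cite{GP}). Transitive closure operators have the same effect on \fc{}~\cite{FP}. The model closest to \dolla{} is that of Jones' tail-recursive cons-free programs~\cite{Jones}, which capture $\LS$ by representing numbers with suffixes of the input (see also~\cite{JBKS}). We use none of these characterizations.

\subsection*{Contributions of this Paper.}
We translate Turing machines into \fcd{} in one step. Two choices of representation keep this short.

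First, we store a half tape \emph{redundantly}, as any pair $(A,B)$ for which $gA+B$ is its value in base $g$. Multiplication and division then become the two directions of the identity
\[
gA+B=g(A-1)+(B+g).
\]
No subroutines or auxiliary control states are required for them. Every intermediate fact already denotes a configuration of the machine, and correctness can be read off the rules.

Second, we store a position as a \emph{cut} $(p,s)$, where $ps$ is the input. A table with four rows then describes the input head, the endmarkers, counting, and carrying. It needs neither lookahead equations nor equality tests.

As a result, no automata model and no imported simulation theorem appears in the proof. One construction replaces that theorem and the three simulations in Lemmas~3.11, 3.15 and~3.16 of~\cite{BDF}, the last two of which prove $\PS$-hardness. (Numbers refer to the extended version.)

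The ingredients are old. Besides Minsky's encoding, we use tuples of positions as numbers, as in~\cite{Immerman,Jones}. A cut is a variant of the list zipper~\cite{Huet}, and redundant number representations have been used in simulations before (see e.g.~\cite{Vitanyi}). Our upper bound is the algorithm of~\cite{BDF}, stated once for all fragments. What we contribute is the combination that reduces the converse to four rule schemes. The separate results of~\cite{BDF} on testing determinism, strictly decreasing programs and regex are not our subject.

\subsection*{Structure of this Paper.}
Section~\ref{sec:preliminaries} fixes the definitions, and Section~\ref{sec:capture} proves the main theorem. Section~\ref{sec:application} reuses the construction for combined complexity, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}
\label{sec:preliminaries}
Fix a finite nonempty alphabet $\Sigma$, and let $\eps$ be the empty word. Throughout, $w\in\Sigma^*$ is the input word and $n\coloneqq|w|$. A \emph{factor} of $w$ is a contiguous subword. The definitions of programs and fragments are those of~\cite{BDF}.

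\subsection*{FC-Datalog.}
An \emph{atom} is either a \emph{relation atom} $R(x_1,\ldots,x_m)$ with variables $x_i$, or an \emph{equation} $x\doteq\alpha$, where $\alpha$ is a word of letters and of variables other than $x$. A \emph{rule} $R(\vec x)\leftarrow\varphi_1,\ldots,\varphi_\ell$ has a relation atom as its \emph{head} and a nonempty list of atoms as its \emph{body}, and each head variable must occur in the body. A \emph{program} $P$ is a finite set of rules with a distinguished nullary symbol $\ans$. We write $|P|$ for its length.

A \emph{substitution} $\theta$ fixes letters, maps variables to factors of $w$, and maps the special variable $\uv$ to $w$. A \emph{fact} is a relation symbol applied to factors of $w$. The \emph{derivable} facts form the least set that contains the image of a rule's head whenever the substitution satisfies the equations of the body and maps its relation atoms into the set. Let $\lang(P)$ be the set of all $w$ for which $\ans()$ is derivable. A set of programs, or \emph{fragment}, \emph{captures} a complexity class if it defines exactly the languages in that class.

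\subsection*{Fragments.}
We say that $R$ \emph{depends} on $R'$ if $R'$ occurs in the body of a rule for $R$, and we close this relation transitively. A relation atom in a body is \emph{recursive} if its symbol depends on the head symbol, and is a \emph{side atom} otherwise. A program is \emph{linear} if each rule has at most one recursive atom. The \emph{top} variables of a rule are the head arguments and $\uv$. Its \emph{bottom} variables are the arguments of the recursive atom, if there is one.

\begin{defi}
A linear program is \emph{deterministic} if the following hold for every $w$.
\begin{itemize}
\item \emph{Local determinism:} two solutions of the equations of a rule that agree on the top variables also agree on the bottom variables.
\item \emph{Global determinism:} for two distinct rules with the same head symbol, no tuple of values for the top variables extends to a solution of the equations of each.
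\end{itemize}
\end{defi}

\begin{defi}
A linear program is \olla{} (\emph{one letter lookahead}) if each equation has one of the forms
\[
\begin{array}{llll}
 & x\doteq\eps, & x\doteq x', & \\
\text{(right)} & x\doteq y\ta, & y\doteq x\ta, & \uv\doteq x\ta z,\\
\text{(left)} & x\doteq\ta y, & y\doteq\ta x, & \uv\doteq z\ta x,
\end{array}
\]
where $x,x'$ are top variables, $y$ is a bottom variable, $z$ is a fresh variable and $\ta\in\Sigma\cup\{\eps\}$, and if no top or bottom variable is used in both a left and a right equation in the rules for one symbol. A \dolla{} program is a deterministic \olla{} program.
\end{defi}

Equations $x\doteq x'$ are subject to a further guardedness condition in~\cite{BDF}. The programs that we construct contain no such equations.

\begin{defi}
The top variables of a rule are \emph{uniquely defined}, and so, inductively, is a variable that occurs in an equation whose other variables are uniquely defined. A linear program is \dollap{} if it is globally deterministic and all variables of all rules are uniquely defined.
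\end{defi}

An equation $x\doteq\alpha$ with a single unknown has at most one solution. This is clear if the unknown is $x$. Otherwise, comparing lengths gives the length of the unknown, and its value can then be read from $x$. Hence every \dollap{} program is deterministic.

\subsection*{Turing Machines.}
Our machines have a circular read-only tape that holds $w\#$, where $\#\notin\Sigma$. Its head sits between two cells, initially just after $\#$. There is one two-way infinite work tape over $\{0,\ldots,g-1\}$, where $g\geq2$ and $0$ is the blank. Each state is of one of three kinds.
\begin{itemize}
\item An \emph{input state} has a fixed direction. Each of its transitions names a symbol, and moves the input head across the next cell in that direction if the cell holds this symbol.
\item In a \emph{work state}, a transition reads a symbol $c$ on the work tape, writes a symbol $b$, and moves one cell either \emph{on} (in the direction of the previous move, initially right) or \emph{back}.
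\item An \emph{accepting state} has no transitions.
\end{itemize}
A machine is deterministic if it has at most one transition for each state and symbol read. A textbook machine is brought into this form by changing only its finite control. The control serves one tape at a time, inspects an input cell by crossing it and returning, and remembers both the last direction of the work head and which endmarker $\#$ currently stands for. This preserves space and determinism.

We describe the work tape by two numbers $(X,Y)$ in base $g$, least significant digit nearest to the head. The digits of $X$ are the cells behind the head, and those of $Y$ are the scanned cell and the cells ahead. Thus, a transition that reads $c$ and writes $b$ acts by
\begin{equation}
\label{eq:step}
(B,\ gC+c)\ \longmapsto\
\begin{cases}
(gB+b,\ C) & \text{if it moves on,}\\
(gC+b,\ B) & \text{if it moves back.}
\end{cases}
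\tag{$*$}
\end{equation}

\section{Capturing Logarithmic Space}
\label{sec:capture}
The following combines Theorems~3.7, 3.23 and~4.7 of~\cite{BDF} with the capture statement of their Theorem~5.8.

\begin{thm}
\label{thm:main}
Linear \fcd{} captures $\NLS$. Each of deterministic linear, \dolla{} and \dollap{} \fcd{} captures $\LS$, and hence so does every fragment between \dolla{} and deterministic linear \fcd{}.
\end{thm}

The upper bounds are in Lemma~\ref{lem:upper}. The converse inclusions follow from the simulation in Lemma~\ref{lem:simulation}.

\subsection{Top-Down Evaluation}

\begin{lem}
\label{lem:upper}
For a linear program $P$, we can decide $w\in\lang(P)$ in nondeterministic space $\mathcal{O}(|P|^2\log(n+2))$. If $P$ is deterministic, the same bound holds for deterministic space.
\end{lem}
\begin{proof}
We store a factor as two positions and compare words letter by letter. There are at most $F\coloneqq|P|(n+1)^{2|P|}$ facts. To \emph{test} a fact $f$, we repeat the following for at most $F$ rounds, and fail if no choice is possible or the rounds run out.
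\begin{quote}
Choose a rule and a substitution that maps the head to $f$, satisfies the equations, and maps each side atom to a fact that passes a nested test. If the rule has no recursive atom, succeed. Otherwise, replace $f$ by the image of the recursive atom.
\end{quote}
Replacing $f$ stays in the same strongly connected component of the dependency relation, and a nested test moves to a strictly lower one. So at most $|P|$ tests are active at once, each using $\mathcal{O}(|P|\log(n+2))$ bits. By induction over the components, a test can succeed exactly if $f$ is derivable; here $F$ rounds suffice, as a shortest successful sequence of choices repeats no fact.

We test $\ans()$, and in general we guess the choices. If $P$ is deterministic, all valid choices in a round use the same rule and give the same next fact. We can therefore search through the choices and take the first valid one.
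\end{proof}

\subsection{Cuts and Registers}
\label{subsec:cuts}
A \emph{cut} is a pair $(p,s)$ with $ps=w$. The $n+1$ cuts are the positions of a head on the circular word $w\#$, and the following table expresses its moves. Here $\ta\in\Sigma$, and $p',s'$ are fresh variables.
\[
\begin{array}{c|c|l|c}
\text{direction} & \text{symbol crossed} & \text{equations} & \text{new cut}\\ \hline
\text{right} & \ta & s\doteq\ta s',\ \ p'\doteq p\ta & (p',s')\\
\text{right} & \# & s\doteq\eps & (s,p)\\
\text{left} & \ta & p\doteq p'\ta,\ \ s'\doteq\ta s & (p',s')\\
\text{left} & \# & p\doteq\eps & (s,p)
\end{array}
\]
A move changes $|p|$ by $\pm1$ modulo $n+1$, and wraps around exactly when it crosses $\#$. So a cut is also a digit in base $n+1$, and crossing $\#$ is a carry.

Fix $k\geq1$. A \emph{register} consists of a \emph{low digit} $d\in\{0,\ldots,g-1\}$ and $k$ cuts $(p_i,s_i)$. Its value is
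\[
d+g\sum_{i=1}^{k}|p_i|\,(n+1)^{i-1}.
\]
Each natural number below $N\coloneqq g(n+1)^k$ has exactly one such representation. We operate on registers as on an odometer.
\begin{itemize}
\item To add (subtract) $g$, we have one case for each $j\in\{1,\ldots,k\}$ and $\ta\in\Sigma$. The cuts $1,\ldots,j-1$ move right (left) across $\#$, cut $j$ moves right (left) across $\ta$, and the rest is unchanged.
\item To add (subtract) $1$, we do so on $d$ modulo $g$. If $d$ wraps around, we also move the cuts as in the previous item.
\item To test that the value is a constant $c<g$, we require $d=c$ and $p_i\doteq\eps$ for all $i$.
\end{itemize}
Exactly one case of an operation applies if the result lies in $\{0,\ldots,N-1\}$, and none applies otherwise.

\subsection{Simulating Turing Machines}
\label{subsec:simulation}
Given a machine $M$ and $k\geq1$, we define a program $P_{M,k}$. For a state $q$, a cut $H$ and registers $A,B,C,D$, the fact
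\[
S_q(H;\,A,B;\,C,D)\quad\text{\emph{denotes}}\quad\text{state $q$, input position $H$, work tape $(gA+B,\ gC+D)$.}
\]
The four low digits are part of the relation symbol. So each state has $g^4$ \emph{$S$-symbols}, whose $m\coloneqq2(4k+1)$ arguments are the components of the cuts.

For each work state $q$, we have the schemes
\begin{align}
S_q(H;\,A,B;\,C,D)&\leftarrow S_q(H;\,A-1,B+g;\,C,D), \tag{1}\label{r1}\\
S_q(H;\,0,B;\,C,D)&\leftarrow S_q(H;\,0,B;\,C+1,D-g). \tag{2}\label{r2}
\end{align}
For each work transition from $q$ to $q'$ that reads $c$ and writes $b$, we have
\begin{equation}
S_q(H;\,0,B;\,C,c)\leftarrow
\begin{cases}
S_{q'}(H;\,B,b;\,0,C) & \text{if it moves on,}\\
S_{q'}(H;\,C,b;\,0,B) & \text{if it moves back.}
\end{cases}
\tag{3}\label{r3}
\end{equation}
For each input transition from $q$ to $q'$, with $H'$ the new cut in its row of the table, we have
\begin{equation}
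S_q(H;\,A,B;\,C,D)\leftarrow S_{q'}(H';\,A,B;\,C,D). \tag{4}\label{r4}
\end{equation}
A scheme stands for one rule for each choice of the unspecified low digits and of a case for each operation. The head has $m$ distinct variables. The body also contains the equations of the chosen cases or table row, and those that test the constants in the head. Constants in the body reuse the cuts of the constants in the head, all of which are $(\eps,w)$.

To start and to accept, we add the following rules, for all $\ta\in\Sigma$ and all $S$-symbols $S_{\mathrm{acc}}$ of accepting states. The symbol $S_{\mathrm{init}}$ has the initial state and all low digits $0$.
\begin{align*}
\ans()&\leftarrow I(\uv); & S_{\mathrm{acc}}(x_1,\ldots,x_m)&\leftarrow T(x_1),\ldots,T(x_m);\\
I(x)&\leftarrow x\doteq y\ta,\ I(y); & T(x)&\leftarrow x\doteq y\ta,\ T(y);\\
I(x)&\leftarrow x\doteq\eps,\ S_{\mathrm{init}}(x,\uv,\ldots,x,\uv); & T(x)&\leftarrow x\doteq\eps.
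\end{align*}

One formality remains: bottom variables are only defined for recursive atoms. We therefore discard the $S$-symbols on which $I$ does not depend, together with their rules. For one fixed $\ta\in\Sigma$, we give each remaining $S$-symbol the rule
\[
S(x_1,\ldots,x_m)\leftarrow x_1\doteq\eps,\ \ldots,\ x_m\doteq\eps,\ x_1\doteq y\ta,\ I(y).
\]
Its equations have no solution, so it affects neither derivability nor determinism. It does, however, make every $S$-atom in a body recursive.

\begin{exa}
Let $g=10$, and let the work tape be $1\,2\,\underline{3}\,4\,5$ after a move to the right, so that $(X,Y)=(12,543)$. Starting from $(A,B;C,D)=(1,2;0,543)$, scheme~\eqref{r1} gives $(0,12;0,543)$, and repeating scheme~\eqref{r2} gives $(0,12;54,3)$. If $M$ now writes $9$ and moves on, scheme~\eqref{r3} gives $(12,9;0,54)$, which denotes $1\,2\,9\,\underline{4}\,5$.
\end{exa}

\begin{lem}
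\label{lem:simulation}
For every machine $M$ and every $k\geq1$, the following hold.
\begin{enumerate}
\item[(a)] If $w\in\lang(P_{M,k})$, then $M$ accepts $w$.
\item[(b)] If $M$ has an accepting run on $w$ with $X,Y<g(n+1)^k$ throughout, then $w\in\lang(P_{M,k})$.
\item[(c)] $P_{M,k}$ is a linear \olla{} program. If $M$ is deterministic, it is both \dolla{} and \dollap{}.
\end{enumerate}
\end{lem}
\begin{proof}
The relation $T$ holds for all factors. The rules for $I$ erase $w$ and then call the fact $f_0$ in which every cut is $(\eps,w)$ and every register is $0$. This fact denotes the initial configuration. Hence $w\in\lang(P_{M,k})$ if and only if the schemes, applied from head to body, lead from $f_0$ to a fact with an accepting state. As the table maps cuts to cuts, every fact on such a path denotes a configuration.

(a) Schemes~\eqref{r1} and~\eqref{r2} leave the denoted configuration unchanged. Scheme~\eqref{r3} performs a step of $M$ by~\eqref{eq:step}, and scheme~\eqref{r4} does so by the table. So the path yields an accepting run.

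(b) It suffices to follow each step of the run from an arbitrary fact that denotes the current configuration. An input step is an application of~\eqref{r4}. For a work step, we apply~\eqref{r1} until $A=0$, and then~\eqref{r2} until $D<g$. No addition overflows, since the values produced satisfy $B\leq X<N$ and $C\leq Y<N$. Now $D$ is the scanned symbol, and~\eqref{r3} performs the step.

(c) Only the rules for $S_{\mathrm{acc}}$ have several relation atoms, and these are side atoms. So the program is linear. Each equation either tests a top variable for emptiness, or obtains a bottom variable from a top variable by adding or deleting one letter. This happens on the left for second components of cuts, and on the right for all other variables. So the program is \olla{}. Every variable that is not a top variable is obtained in this way. Hence all variables are uniquely defined, which gives local determinism.

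Now let $M$ be deterministic. Global determinism is clear for $\ans$, $I$, $T$ and $S_{\mathrm{acc}}$. For the other symbols, note that two distinct rows of the table with the same direction exclude each other for \emph{arbitrary} words $p$ and $s$, and that the head symbol fixes all low digits.
\begin{itemize}
\item Two rules of~\eqref{r4} with the same head symbol use distinct rows for $H$.
\item Two rules of~\eqref{r1}, or two of~\eqref{r2}, with the same head symbol use distinct cases $(j,\ta)$ and $(j',\ta')$ of some operation. These use distinct rows for cut $\min(j,j')$.
\item Each head symbol has at most one rule of~\eqref{r3}, as it fixes $q$ and $c$.
\item Subtracting $1$ from $A$ requires a nonzero low digit or a nonempty $p_j$, and so excludes the test $A=0$ in~\eqref{r2} and~\eqref{r3}. Subtracting $g$ from $D$ requires a nonempty $p_j$, and so excludes the test $D=c$ in~\eqref{r3}.
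\end{itemize}
This covers all pairs of rules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All fragments in the theorem are linear, and those in its second sentence are deterministic. So Lemma~\ref{lem:upper} gives the upper bounds.

Conversely, let $M$ be a logarithmic space machine. We may assume that it decides the empty word without using the work tape, so that $X=Y=0$ if $n=0$. For some constant $\kappa\geq1$, it visits at most $\kappa\log_2(n+1)$ work cells whenever $n\geq1$. Then $X,Y<(n+1)^k$ for $k\coloneqq\lceil\kappa\log_2g\rceil$. By Lemma~\ref{lem:simulation}, the linear program $P_{M,k}$ defines the language of $M$. If $M$ is deterministic, this program is \dolla{} and \dollap{}, and in particular deterministic linear.
\end{proof}

\begin{rem}
Schemes~\eqref{r1}--\eqref{r3} do the work that~\cite{BDF} delegates to the automata characterization. A reader who grants that characterization can drop them, along with the registers. Scheme~\eqref{r4} with one cut per head already simulates the transitions of a multi-head automaton, including those at the endmarkers.
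\end{rem}

\section{Applying the Simulation: Combined Complexity}
\label{sec:application}
So far, $k$ was fixed and $w$ varied. Fixing $w$ and letting $k$ grow gives Theorem~3.12 and Corollaries~3.28 and~4.12 of~\cite{BDF}, with no new construction.

\begin{cor}
For linear, deterministic linear, \dolla{} and \dollap{} \fcd{}, deciding $w\in\lang(P)$ for given $P$ and $w$ is $\PS$-complete. This remains true if $w$ is any fixed nonempty word.
\end{cor}
\begin{proof}
Membership follows from Lemma~\ref{lem:upper} and Savitch's theorem $\mathsf{NPSPACE}=\PS$~\cite{Savitch}.

For hardness, fix a deterministic one-tape machine that decides a language $K$ in polynomial space. Given a word $v$, let $M_v$ ignore its input, write $v$ on its work tape, and run this machine there. Then $M_v$ has $\mathcal{O}(|v|+1)$ states and a fixed number $g$ of tape symbols, and it visits at most $r(|v|)$ cells for a fixed polynomial $r$. Let $k\coloneqq r(|v|)\lceil\log_2g\rceil$. For $n\geq1$ we have $X,Y<2^k\leq(n+1)^k$. By Lemma~\ref{lem:simulation}, the program $P_{M_v,k}$ lies in all four fragments, and it accepts $w$ if and only if $v\in K$. Each state contributes $\mathcal{O}(k^2)$ rules with $\mathcal{O}(k)$ symbols each, so the program can be written down in polynomial time.
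\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusions}
We derived the logarithmic space capture theorems of~\cite{BDF}, and the $\PS$-completeness of the same fragments, from one evaluation procedure and one simulation. The simulation only tests for the empty word and adds or deletes single letters. Hence, the lookahead equations and equality tests of \dolla{} can be removed without reducing the class of definable languages.

We made no attempt to minimize the arity, which is $8k+2$ in our programs. It would be interesting to determine the least arity that \dolla{} programs need for a given space bound, and whether the richer equations of \dollap{} can lower it.

\begin{thebibliography}{JBKS20}

\bibitem[BDF25]{BDF}
O.~M. Bell, J.~D. Day, and D.~D. Freydenberger.
FC-Datalog as a framework for efficient string querying.
In \emph{ICDT 2025}, volume 328 of \emph{LIPIcs}, pages 29:1--29:18, 2025. Extended version: arXiv:2501.10344.

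\bibitem[FMR68]{FMR}
P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg.
Counter machines and counter languages.
\emph{Mathematical Systems Theory}, 2:265--283, 1968.

\bibitem[FP21]{FP}
D.~D. Freydenberger and L.~Peterfreund.
The theory of concatenation over finite models.
In \emph{ICALP 2021}, volume 198 of \emph{LIPIcs}, 2021. arXiv:1912.06110.

\bibitem[GP03]{GP}
G.~Gottlob and C.~Papadimitriou.
On the complexity of single-rule datalog queries.
\emph{Information and Computation}, 183(1):104--122, 2003.

\bibitem[Har72]{Hartmanis}
J.~Hartmanis.
On non-determinancy in simple computing devices.
\emph{Acta Informatica}, 1:336--344, 1972.

\bibitem[Hue97]{Huet}
G.~Huet.
The zipper.
\emph{Journal of Functional Programming}, 7(5):549--554, 1997.

\bibitem[Imm87]{Immerman}
N.~Immerman.
Languages that capture complexity classes.
\emph{SIAM Journal on Computing}, 16(4):760--778, 1987.

\bibitem[JBKS20]{JBKS}
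N.~D. Jones, S.~Bhaskar, C.~Kop, and J.~G. Simonsen.
Cons-free programs and complexity classes between LOGSPACE and PTIME.
arXiv:2008.02932, 2020.

\bibitem[Jon99]{Jones}
N.~D. Jones.
LOGSPACE and PTIME characterized by programming languages.
\emph{Theoretical Computer Science}, 228:151--174, 1999.

\bibitem[Koz06]{Kozen}
D.~C. Kozen.
\emph{Theory of Computation}.
Springer, 2006.

\bibitem[Min67]{Minsky}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem[Sav70]{Savitch}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem[Vit85]{Vitanyi}
P.~M.~B. Vit\'anyi.
An optimal simulation of counter machines.
\emph{SIAM Journal on Computing}, 14(1):1--33, 1985.

\end{thebibliography}

\end{document}
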